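\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\allowdisplaybreaks

\begin{document}

\title{Optimal rates in the strong invariance principle\\ for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With probability $p$ a step-reinforced random walk copies one of its past steps, possibly
reversing the sign, and otherwise it draws a fresh step. Hu and Zhang approximated such walks
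almost surely by Gaussian processes, with an error just below the order of the law of the
iterated logarithm. We give a necessary and sufficient condition for an error $O(b_n)$, where
$b_n$ is regularly varying with index less than $1/2$ and $b_n/\log n$ is nondecreasing. It
covers positive and negative reinforcement and every $p\in(0,1)$. For $p\le 3/4$ we obtain the
Koml\'os--Major--Tusn\'ady rates: $o(n^{1/r})$ exactly when the steps have a moment of order
$r>2$, and $O(\log n)$ exactly when they have an exponential moment. For $p>3/4$ and steps of
nonconstant size, the further condition $\sum n^{4p-4}b_n^{-2}<\infty$ appears. The elephant
random walk has a logarithmic approximation if and only if its memory parameter is at most
$15/16$. The proofs rest on two general theorems on Gaussian approximation and a coupling on
long blocks.
\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$. Take i.i.d.\ real random variables $\{X_n,n\ge1\}$, Bernoulli variables
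$\{\varepsilon_n,n\ge2\}$ with parameter $p$, identically distributed signs
$\{\eta_n,n\ge2\}$, and variables $\{U_n,n\ge 2\}$ with $U_n$ uniform on $\{1,\dots,n-1\}$,
all mutually independent. Put $\xi_1=X_1$ and, for $n\ge2$,
\[
\xi_n=\begin{cases}X_n,&\text{if }\varepsilon_n=0,\\
\eta_n\xi_{U_n},&\text{if }\varepsilon_n=1.\end{cases}
\]
We study $S(n)=\xi_1+\dots+\xi_n$. The choice $\eta_n\equiv1$ gives the positively
step-reinforced random walk \cite{B21}, and $\eta_n\equiv-1$ gives the negatively
step-reinforced, or counterbalanced, random walk \cite{B24}. Random signs give the unbalanced
walk of \cite{ABEF}. We assume that $m_2=\E(X_1^2)<\infty$, and write
\[
m_1=\E(X_1),\qquad a=p\,\E(\eta_2),\qquad \mu=\frac{(1-p)m_1}{1-a},\qquad \sigma^2=m_2-\mu^2 .
\]
Thus $a=p$ for the positive walk and $a=-p$ for the negative one. The trivial case $\sigma=0$
is excluded. If $\PP(X_1=\pm1)=1/2$, then $S$ is the elephant random walk of Sch\"utz and
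Trimper \cite{ST} with memory parameter $q=(1+a)/2$.

To a standard Brownian motion $W$ we associate the Gaussian process
\begin{equation}\label{G}
G(t)=\begin{cases}|1-2a|^{-1/2}\,t^{a}\,W(t^{1-2a}),& a\ne1/2,\\
\sqrt t\;W(\log t),& a=1/2,\end{cases}\qquad t\ge1 .
\end{equation}
Weak invariance principles for the positive and negative walks were proved in \cite{B21,BR}.
Hu and Zhang \cite{HZ} obtained the strong version. For these two walks, when $a\le1/2$, they
constructed $W$ so that almost surely
\begin{equation}\label{HZ}
S(n)-\mu n-\sigma G(n)=\begin{cases}o(\sqrt{n\log\log n}),&a<1/2,\\
o(\sqrt{n\log n\log\log\log n}),&a=1/2.\end{cases}
\end{equation}
For the positive walk with $p>1/2$, the sequence $n^{-p}(S(n)-\mu n)$ converges, and the
fluctuations around the limit are asymptotically normal \cite{Be,KT}.

More is known for the elephant random walk, where \eqref{HZ} is due to Coletti, Gava and
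Sch\"utz \cite{CGS}. As Zhang \cite{Z} points out, the urn approximation of Bai, Hu and Zhang
\cite{BHZ} gives the error $o(n^{\max\{a,1/4\}+\delta})$ for all $\delta>0$ when $a<1/2$; see
also \cite[Remark 1]{DFHM}. Zhang \cite{Z} obtains $O(\sqrt n)$ when $a=1/2$ and, after
removing the leading term, $o(n^{1/2-\delta})$ for some $\delta>0$ when $a>1/2$. All these
errors are far larger than those for independent steps. There Koml\'os, Major and Tusn\'ady
\cite{KMT} and Major \cite{Ma} reached $o(n^{1/r})$ under a moment of order $r>2$, and
$O(\log n)$ under an exponential moment.

Our purpose is to decide which rates survive reinforcement. Call a positive sequence $\{b_n\}$
\emph{admissible} if it is regularly varying with index $\rho\in[0,1/2)$ and $b_n/\log n$ is
eventually nondecreasing. Say that $S$ \emph{admits the rate} $O(b_n)$ if some extension of
the probability space carries a standard Brownian motion $W$ and a random variable $L$ with
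\begin{equation}\label{main}
S(n)-\mu n-Ln^{a}-\sigma G(n)=O(b_n)\quad a.s.
\end{equation}
The rate $o(b_n)$ is defined in the same way. Let $c_0=m_1$ if $a=p$ and $c_0=0$ otherwise,
and put
\begin{equation}\label{beta}
\beta=\begin{cases}
1-p,&\text{if $|X_1-c_0|$ is not a.s.\ constant},\\
1-a,&\text{if $|X_1-c_0|$ is a.s.\ constant and $\mu\ne c_0$},\\
2-2a,&\text{if $|X_1-c_0|$ is a.s.\ constant and $\mu=c_0$}.
\end{cases}
\end{equation}
Note that $\beta\ge1-p$, with equality whenever the law of $X_1$ is not carried by two points.

\begin{thm}\label{thmain}
Let $\{b_n\}$ be admissible. Then $S$ admits the rate $O(b_n)$ if and only if
\begin{equation}\label{A}
\sum_{n=1}^\infty\PP(|X_1|>cb_n)<\infty\quad\text{for some }c>0
\end{equation}
and
\begin{equation}\label{B}
\sum_{n=1}^\infty n^{-4\beta}b_n^{-2}<\infty .
\end{equation}
In that case, if $a\le1/2$, then \eqref{main} can be achieved with $L=0$. If $a>1/2$, then
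$L=\lim n^{-a}(S(n)-\mu n)$, and $W$ can be chosen independent of $L$.
\end{thm}

Condition \eqref{B} is automatic for $p\le3/4$. As for independent steps, the logarithm is a
barrier outside the Gaussian case.

\begin{thm}\label{thlog}
Let $\chi$ be a random sign independent of $X_1$, with $\E(\chi)=(1-p)/(1-a)$. If $S$ admits
the rate $o(\log n)$, then $\chi X_1$ is normally distributed.
\end{thm}

For the positive walk $\chi=1$. The most useful cases of Theorem \ref{thmain} are the
following.

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $r>2$. Then $S$ admits the rate $o(n^{1/r})$ if and only if $\E|X_1|^r<\infty$ and
$\beta>\frac14-\frac1{2r}$. When $\beta=1-p$, the last condition reads $p<\frac34+\frac1{2r}$.
\item $S$ admits the rate $O(\log n)$ if and only if $\E e^{t|X_1|}<\infty$ for some $t>0$ and
$\beta\ge\frac14$. When $\beta=1-p$, the last condition reads $p\le\frac34$.
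\item The elephant random walk with $q\in(0,1)$ admits the rate $O(\log n)$ if and only if
$q\le15/16$. It never admits the rate $o(\log n)$.
\end{enumerate}
\end{cor}

\begin{rem}
These rates cannot in general be upgraded to moment bounds. For the positive walk with $p<1/2$,
the variances $x_n=\mathrm{Var}(S(n))$ satisfy $x_1=\sigma^2$ and
$x_{n+1}=(1+2p/n)x_n+\sigma^2$. So $x_n=\sigma^2\E(G(n)^2)-(c+o(1))n^{2p}$ with $c>0$. Under
every coupling, the $L^2$ norm of $S(n)-\mu n-\sigma G(n)$ is therefore at least of order
$n^{2p-1/2}$, which is a positive power of $n$ for $p>1/4$.
\end{rem}

\begin{rem}
Condition \eqref{A} implies a moment of some order above $2$, so Theorem \ref{thmain} does not
contain \eqref{HZ} when only the second moment is finite. We also leave open the best rate
below $\log n$ when $\chi X_1$ is normal.
\end{rem}

The proof of \eqref{HZ} uses the Skorohod embedding, which stops at about $n^{1/4}$ even for
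independent steps. We proceed differently. On blocks slightly longer than $b_n\sqrt n$, we
couple the walk with a Brownian motion by Sakhanenko's theorem \cite{Sa}. The few steps copied
inside a block form an independent noise, which the Brownian motion absorbs. The error left by
each block is then cancelled by a drift in the next one. This drift is square integrable, so
it does not change the law of the Gaussian process on the tail $\sigma$-field, and Goldstein's
coupling theorem \cite{Go} removes it. (Absolute continuity was used by Curien and Laulin
\cite{CL}, for another purpose, to compare the elephant walk with a simple random walk.)
Condition \eqref{B} comes from the conditional variance of the steps, which for small $\beta$
approaches $\sigma^2$ only at speed $n^{-\beta}$.

Section \ref{s2} states two general theorems, one that joins block couplings and one that gives
lower bounds. They are proved in Section \ref{s3}. In Section \ref{s4} we build the block
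coupling and deduce the results above. Changing finitely many terms, we assume from now on that
an admissible sequence has $b_1=b_2$ and $b_n/\log n$ nondecreasing for $n\ge2$.

\section{Two general theorems on Gaussian approximation}\label{s2}

In this section $\{b_n\}$ is admissible, and $a\in(-1,1)$ and $\sigma>0$ are arbitrary
constants.

\begin{thm}\label{thglue}
Let $\{T_n\}$ be adapted to a filtration $\{\F_n\}$, with $T_n=O(n)$ a.s., and put
$M_n=T_n-a\sum_{k<n}T_k/k$. Let $1=n_1<n_2<\cdots$ be integers with
$\ell_j:=n_{j+1}-n_j=o(n_j)$, and let $v_j$ be $\F_{n_j}$-measurable with $v_j\to\sigma$ a.s.
Suppose that $B$ is a standard Brownian motion and that
\begin{enumerate}
\item[$(i)$] for each $j$, $B(n_j+\cdot)-B(n_j)$ is independent of
$\F_{n_j}\vee\sigma(B(t),t\le n_j)$;
\item[$(ii)$] $\max_{n_j\le n\le n_{j+1}}|M_n-M_{n_j}-v_j(B(n)-B(n_j))|=O(b_{n_j})$ a.s.;
\item[$(iii)$] $\sum_jb_{n_j}^2/\ell_j<\infty$ and
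$\sum_j\ell_j(v_j-\sigma)^4/b_{n_j}^2<\infty$ a.s.
\end{enumerate}
Then on an extension of the space there are a standard Brownian motion $W$ and a random
variable $L$ independent of $W$, with $L=0$ if $a\le1/2$, such that
$T_n-Ln^a-\sigma G(n)=O(b_n)$ a.s.
\end{thm}

Simply replacing $v_j$ by $\sigma$ would produce an error governed by
$\sum\ell_j(v_j-\sigma)^2$. The fourth power in $(iii)$ is a real gain over this, and the next
theorem shows that it is sharp.

\begin{thm}\label{thlower}
Let $\{Y_n,\F_n\}$ be a martingale difference sequence with partial sums $M_n$. Let $B$ be a
Brownian motion on the same space, with no assumed relation to $\{\F_n\}$, and put
\begin{equation}\label{Delta}
\Delta_N=\max_{N\le n\le2N}|M_n-M_N-\sigma(B(n)-B(N))| .
\end{equation}
\begin{enumerate}
\item[$(a)$] Suppose that $|Y_n|\le2b_n$ and that
$n^\beta(\E(Y_{n+1}^2|\F_n)-\sigma^2)\to\Lambda$ a.s., where $\Lambda$ is a finite random
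variable, $\beta>0$ and $\sum n^{-4\beta}b_n^{-2}=\infty$. If $\Delta_N=O(b_N)$ a.s., then
$\Lambda=0$ a.s.
\item[$(b)$] Suppose that for every real $\lambda$,
$\psi_n(\lambda):=\log\E(e^{\lambda Y_{n+1}}|\F_n)$ converges a.s.\ to a finite constant
$\psi(\lambda)$. If $\Delta_N=o(\log N)$ a.s., then $\psi(\lambda)=\sigma^2\lambda^2/2$ for
all $\lambda$.
\end{enumerate}
\end{thm}

\begin{rem}
Part $(a)$ adapts the quadratic test that separates two Gaussian product measures in Kakutani's
dichotomy. Part $(b)$ is a martingale form of the classical lower bound of B\'artfai and of
Erd\H{o}s and R\'enyi; see \cite[Chapter 2]{CR}.
\end{rem}

\section{Proofs of Theorems \ref{thglue} and \ref{thlower}}\label{s3}

We use Goldstein's theorem (\cite{Go}; see also \cite[Chapter 4]{Th}): if the laws of two
random sequences in a Polish space agree on the tail $\sigma$-field, then the sequences can be
coupled so that they coincide from some a.s.\ finite index onwards.

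\begin{lemma}\label{tail}
Let $\tilde B$ be a continuous process whose law on $C[0,\infty)$ is absolutely continuous
with respect to Wiener measure, and let $\Gamma$ solve
\begin{equation}\label{Gamma}
\Gamma(t)=\tilde B(t)-\tilde B(1)+a\int_1^t\frac{\Gamma(x)}{x}\,dx,\qquad t\ge1 .
\end{equation}
Then on an extension there are a standard Brownian motion $W$ and an independent variable $L$,
with $L=0$ if $a\le 1/2$, such that a.s.\ $\Gamma(t)=Lt^a+G(t)$ for all large $t$.
\end{lemma}

\begin{proof}
The path $\Gamma$ is a measurable function of $\tilde B$. If $\tilde B$ is a Brownian motion,
then $\Gamma(t)=t^a\int_1^tx^{-a}\,d\tilde B(x)$.

Let $a\le1/2$. Define $\tilde W$ on $[2,\infty)$ by \eqref{G}, with $(\Gamma,\tilde W)$ in
place of $(G,W)$. If $\tilde B$ is a Brownian motion, then $\tilde W$ has Brownian increments
and an independent nondegenerate normal initial value. In general, therefore, its law is
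absolutely continuous with respect to that of a standard Brownian motion $W$ restricted to
$[2,\infty)$. The tail $\sigma$-field of $W$ is trivial, by time inversion and Blumenthal's
law. So the laws of $(\tilde W(k+\cdot))_{k\ge2}$ and $(W(k+\cdot))_{k\ge2}$ agree on the tail
$\sigma$-field, and Goldstein's theorem applies.

Let $a>1/2$. Put $L=\lim t^{-a}\Gamma(t)$ and
$\tilde W(t^{1-2a})=\sqrt{2a-1}\,(t^{-a}\Gamma(t)-L)$. If $\tilde B$ is a Brownian motion, the
limit exists, $\tilde W$ is a Brownian motion on $[0,1]$, and $L=-\tilde W(1)/\sqrt{2a-1}$. In
general, therefore, $L$ exists and the law of $(L,\tilde W|_{[0,1/2]})$ is absolutely
continuous with respect to the product of Lebesgue and Wiener measures. In particular, the
conditional law of $\tilde W|_{[0,1/2]}$ given $L$ is absolutely continuous with respect to
Wiener measure. Let $L'$ have the law of $L$, and let $W$ be a Brownian motion independent of
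$L'$. Blumenthal's law, applied for each fixed value of the first coordinate, shows that the
laws of $(L,\tilde W(\cdot\wedge k^{-1}))_{k\ge2}$ and $(L',W(\cdot\wedge k^{-1}))_{k\ge2}$
agree on the tail $\sigma$-field. In Goldstein's coupling, $L'=L$ and $W=\tilde W$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thglue}]
We may take $\sigma=1$. Let $\G_t=\F_{n_j}\vee\sigma(B(x),x\le t)$ for $n_j\le t<n_{j+1}$. By
$(i)$, $B$ is a Brownian motion for this filtration.

We first trade the difference $v_j-1$ for a drift. Let $f(x)=-\frac12\log(1-x^2)$ on $(-1,1)$.
Then $f''\le1+3(f')^2$. Put $\theta_j=(v_j-1)/b_{n_j}$, and on $[n_j,n_{j+1}]$ solve
\[
dV_j=\theta_j\,dB-2\theta_j^2f'(V_j)\,dt,\qquad V_j(n_j)=0 .
\]
A strong solution exists until it leaves $(-1,1)$. Let $\zeta$ be the minimum of $n_{j+1}$ and
the exit time from a compact subinterval. It\^o's formula gives
\[
\E\Big(f(V_j(\zeta))+\frac{\theta_j^2}2\int_{n_j}^\zeta f'(V_j)^2\,dt\,\Big|\,\G_{n_j}\Big)
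\le\frac{\theta_j^2\ell_j}2 .
\]
Since $f\ge0$ and $f$ tends to infinity at $\pm1$, the solution stays in $(-1,1)$ on the whole
block. With $u(t)=2b_{n_j}\theta_j^2f'(V_j(t))$ on $[n_j,n_{j+1})$, we get
\begin{gather}
(v_j-1)(B(t)-B(n_j))-\int_{n_j}^tu(x)\,dx=b_{n_j}V_j(t),\label{conf}\\
\E\Big(\int_{n_j}^{n_{j+1}}u^2\,dt\,\Big|\,\G_{n_j}\Big)\le\frac{4\ell_j(v_j-1)^4}{b_{n_j}^2}.
\notag
\end{gather}
An adapted series of nonnegative terms converges a.s.\ if the series of its conditional means
does. So $(iii)$ yields $\int_1^\infty u^2\,dt<\infty$ a.s.

Next we cancel the block errors. Write $e(t)=T_{[t]}-\Gamma(t)$, where $\Gamma$ is defined
block by block through $\Gamma(1)=0$ and
\[
d\Gamma=\frac{a\Gamma}t\,dt+dB+\Big(u(t)+\frac{e(n_j)}{\ell_j}\Big)dt,
\qquad n_j\le t<n_{j+1}.
\]
By \eqref{conf}, for $n_j\le t\le n_{j+1}$,
\begin{equation}\label{rec}
e(t)=\frac{n_{j+1}-t}{\ell_j}\,e(n_j)+R_j(t)+a\int_{n_j}^t\frac{e(x)}x\,dx,
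\end{equation}
where
\[
R_j(t)=M_{[t]}-M_{n_j}-v_j(B(t)-B(n_j))+b_{n_j}V_j(t)
+a\Big(\sum_{k=n_j}^{[t]-1}\frac{T_k}k-\int_{n_j}^t\frac{T_{[x]}}x\,dx\Big).
\]
The last term is $O(1)$, and $B(t)-B([t])=O(\sqrt{\log t})$ a.s. By $(ii)$ there is a finite
random $K$ with $|R_j|\le Kb_{n_j}$ for all $j$. Once $\ell_j/n_j\le1/4$, \eqref{rec} gives
first $\sup_{[n_j,n_{j+1}]}|e|\le2(|e(n_j)|+Kb_{n_j})$, and then
\[
|e(n_{j+1})|\le\tfrac12|e(n_j)|+2Kb_{n_j}.
\]
As $b_n$ is nondecreasing, it follows that $e(n)=O(b_n)$ a.s. In particular
$\sum_je(n_j)^2/\ell_j<\infty$ a.s., by $(iii)$.

Thus $\Gamma$ solves \eqref{Gamma} with $\tilde B=B+\int_0^\cdot g\,dt$, where $g$ is
progressively measurable, vanishes on $[0,1)$, and has $\int_0^\infty g^2\,dt<\infty$ a.s. If
$g$ is switched off when $\int_0^tg^2$ reaches $k$, Girsanov's theorem shows that the resulting
law is equivalent to Wiener measure. Letting $k\to\infty$, we see that the law of $\tilde B$
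is absolutely continuous. Lemma \ref{tail} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
$(a)$ Write $x_n=n^{-4\beta}b_n^{-2}$ and $K_n=\min\{1+\log n,\sum_{k\le n}x_k\}$. Then
$K_n\uparrow\infty$, and $\sum x_n/K_n=\infty$ by the Abel--Dini theorem. Set $t_1=1$ and
\[
k_i=\lceil K_{t_i}b_{t_i}^2t_i^{2\beta}\rceil,\qquad t_{i+1}=t_i+k_i,\qquad
\delta_i=t_i^{-\beta},\qquad A_J=\sum_{i\le J}\delta_i^2 .
\]
The divergence of $\sum x_n$ forces $4\beta+2\rho\le1$, so $k_i=o(t_i)$. Since
$\delta_i^2\sim k_ix_{t_i}/K_{t_i}$ and $x_n/K_n$ is nonincreasing, $A_J\to\infty$. Moreover
$\sum\delta_i^2/A_i^2<\infty$. By martingale convergence and Kronecker's lemma,
\begin{equation}\label{slln}
\sum_{i\le J}\delta_i\omega_i=o(A_J)\quad a.s.
\end{equation}
for every martingale difference sequence $\{\omega_i\}$ that is bounded in $L^2$.

Write $\sigma_n^2=\E(Y_{n+1}^2|\F_n)$ and
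\[
\zeta_i=\frac{M_{t_{i+1}}-M_{t_i}}{\sqrt{k_i}},\qquad
g_i=\frac{B(t_{i+1})-B(t_i)}{\sqrt{k_i}},\qquad
w_i=\frac1{k_i}\sum_{t_i\le n<t_{i+1}}\sigma_n^2 .
\]
The variables $\zeta_i^2-w_i$ are martingale differences. If all $\sigma_n^2$ are at most a
constant $K$, Burkholder's inequality \cite[Theorem 2.11]{HH} gives
$\E(\zeta_i^4)\le C(K^2+b_{t_{i+1}}^4/k_i^2)=O(1)$. So \eqref{slln} holds for
$\omega_i=\zeta_i^2-w_i$. It holds without the bound as well: replace $Y_{n+1}$ by
$Y_{n+1}I(\sigma_n^2\le K)$ and let $K\to\infty$. Since
$w_i-\sigma^2=(\Lambda+o(1))\delta_i$, and \eqref{slln} also applies to $g_i^2-1$, we obtain
\begin{equation}\label{test}
\frac1{A_J}\sum_{i\le J}\delta_i(\zeta_i^2-\sigma^2g_i^2)\to\Lambda\quad a.s.
\end{equation}
On the other hand, $\Delta_N=O(b_N)$ gives
$\zeta_i-\sigma g_i=O(b_{t_i}/\sqrt{k_i})=o(\delta_i)$. The $i$th summand in \eqref{test} is
therefore $o(\delta_i^2(1+|g_i|))$. By \eqref{slln} with $\omega_i=\delta_i(|g_i|-\E|g_i|)$,
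we have $\sum_{i\le J}\delta_i^2(1+|g_i|)=O(A_J)$ a.s. Hence $\Lambda=0$ a.s.

$(b)$ Fix $\lambda$. Let $K=\psi(2\lambda)+2\sigma^2\lambda^2+1$, $k=[(\log N)/(2K)]$,
$J=[N/k]$, and
\[
\Phi_N(M)=\frac1k\log\Big(\frac1J\sum_{i=0}^{J-1}
\exp\{\lambda(M_{N+(i+1)k}-M_{N+ik})\}\Big).
\]
Consider the variables
\[
Z_i=\exp\Big\{\sum_{n=N+ik}^{N+(i+1)k-1}(\lambda Y_{n+1}-\psi_n(\lambda))
I(\psi_n(2\lambda)\le K)\Big\}.
\]
We have $\E(Z_i|\F_{N+ik})=1$, and $\E(Z_i^2)\le e^{Kk}\le\sqrt N$ because
$\psi_n(\lambda)\ge0$. Hence $J^{-1}\sum_{i<J}Z_i\to1$ in $L^2$. Almost surely the indicators
are eventually $1$ and $\psi_n(\lambda)\to\psi(\lambda)$. So $\Phi_N(M)\to\psi(\lambda)$ in
probability. The same argument gives $\Phi_N(\sigma B)\to\sigma^2\lambda^2/2$. Finally,
$|\Phi_N(M)-\Phi_N(\sigma B)|\le2|\lambda|\Delta_N/k\to0$.
\end{proof}

\section{Proofs of main results}\label{s4}

Let $\F_n=\sigma(\xi_1,\dots,\xi_n)$ and $T_n=S(n)-\mu n$. Then
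$\E(\xi_{n+1}|\F_n)=\mu+aT_n/n$, so
\[
M_n=T_n-a\sum_{k<n}T_k/k
\]
is a martingale. Its differences are $Y_{n+1}=\xi_{n+1}-\E(\xi_{n+1}|\F_n)$, and we put
$\sigma_n^2=\E(Y_{n+1}^2|\F_n)$. Each $|\xi_n|$ has the law of $|X_1|$. For any function $f$,
the variables $f(|\xi_n|)$ are the steps of a positively reinforced walk. The strong law
\cite[Theorem 1.1]{HZ} therefore gives
\begin{equation}\label{LLN}
\frac1n\sum_{k\le n}f(|\xi_k|)\to\E f(|X_1|)\quad a.s.\qquad
\text{whenever }\E|f(|X_1|)|<\infty .
\end{equation}

Whenever \eqref{A} holds, we multiply $b_n$ by a constant so that $b_n\ge\log n$ and \eqref{A}
holds with $c=1$. Let $H(x)=\min\{k\ge2:b_k\ge x\}$. Then $\E H(|X_1|)<\infty$. Since
$x\le b_{H(x)}$, we have $x^r\le C_rH(x)$ for every $r>0$ with $r\rho<1$. By the
Borel--Cantelli lemma,
\begin{equation}\label{max}
\max_{k\le n}|\xi_k|\le b_n\quad\text{for all large }n,\ a.s.
\end{equation}
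Also $\PP(|X_1|>b_n)\le C/n$ by monotonicity. Splitting at the points $b_{2^kn}$ and using
$\rho<1/2$, we get
\begin{equation}\label{tails}
\E(|X_1|^iI(|X_1|>b_n))\le Cb_n^i/n,\qquad i=1,2 .
\end{equation}

The first lemma is a standard martingale estimate. It does not require a second moment.

\begin{lemma}\label{rates}
Suppose that $\E|X_1|^\alpha<\infty$ for some $\alpha\in(1,2]$, and let $\kappa>1/\alpha$. If
$a<\kappa$, then $T_n=o(n^\kappa)$ a.s. If $a\ge\kappa$, then $n^{-a}T_n$ has a finite a.s.\
limit, which is nonzero with positive probability unless $X_1=\mu$ a.s.
\end{lemma}

\begin{proof}
Let $\gamma_n=\prod_{k<n}(1+a/k)^{-1}$, so that $n^a\gamma_n$ has a positive limit. Then
$\gamma_nT_n=T_1+\sum_{k=2}^n\gamma_kY_k$ and $\sup_k\E|Y_k|^\alpha<\infty$. By the von
Bahr--Esseen inequality, $\sum k^{-\kappa}Y_k$ converges a.s. If $a<\kappa$, then
$n^\kappa\gamma_n$ eventually increases to infinity, and Kronecker's lemma applies. If
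$a\ge\kappa$, the same inequality shows that $\gamma_nT_n$ is bounded in $L^\alpha$. Its limit
has conditional mean $X_1-\mu$ given $\F_1$.
\end{proof}

\begin{lemma}\label{var}
Assume \eqref{A}, and fix $\kappa$ with $\max\{1/2,2\rho\}<\kappa<3/4+\rho/2$. Then
$\sigma_n^2-\sigma^2=O(n^{-\beta}+n^{\kappa-1})$ a.s. If $4\beta+2\rho\le1$, then
$n^\beta(\sigma_n^2-\sigma^2)$ has a finite a.s.\ limit $\Lambda$ with $\PP(\Lambda\ne0)>0$.
\end{lemma}

\begin{proof}
By the choice of $c_0$, the sum $Q_n=\sum_{k\le n}\{(\xi_k-c_0)^2-\E(X_1-c_0)^2\}$ is a
centered positively reinforced walk. Since $\sigma^2=\E(X_1-c_0)^2-(\mu-c_0)^2$, we have
\begin{equation}\label{sn}
\sigma_n^2-\sigma^2=p\,\frac{Q_n}n-2a(\mu-c_0)\frac{T_n}n-a^2\frac{T_n^2}{n^2}.
\end{equation}
Choose $\alpha\in(1/\kappa,2]$ with $2\alpha\rho<1$. Lemma \ref{rates} applies to both walks
and gives $Q_n=O(n^p+n^\kappa)$ and $T_n=O(n^a+n^\kappa)$. In the last two cases of
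\eqref{beta}, $Q_n=0$. The first assertion follows.

If $4\beta+2\rho\le1$, then $1-\beta>\kappa$. In the first case of \eqref{beta} this says
$p>\kappa$. The last two terms of \eqref{sn} are then $o(n^{p-1})$, because either $a<p$ or
$\mu=c_0$. So $\Lambda=p\lim n^{-p}Q_n$. In the other two cases $a>\kappa$, and with
$L=\lim n^{-a}T_n$ we get $\Lambda=-2a(\mu-c_0)L$ and $\Lambda=-a^2L^2$ respectively. Lemma
\ref{rates} gives $\PP(\Lambda\ne0)>0$ in each case; note that $X_1=\mu$ a.s.\ would force
$\sigma=0$.
\end{proof}

The next lemma says that a Brownian motion can absorb a small independent centered noise.

\begin{lemma}\label{absorb}
Let $W$ be a standard Brownian motion on $[0,\ell]$. Let $h$ be a continuous random function,
independent of $W$, with $h(0)=0$ and $\E h(t)=0$ for all $t$. Suppose that $h$ is linear on
each of $d$ fixed intervals partitioning $[0,\ell]$, and that $|h'|\le A$ for a constant $A$.
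Put $\theta=2Ad\sup|W|+2A^2\ell$. Then there is a standard Brownian motion $B$ such that
$\sup|W+h-B|\le7A\ell\theta$ on $\{\theta\le1\}$.
\end{lemma}

\begin{proof}
Let $Z=W+h$ and $u(t)=\E(h'(t)\,|\,Z(x),x\le t)$. By the innovation theorem
\cite[Chapter 7]{LS}, $B=Z-\int_0^\cdot u\,dt$ is a standard Brownian motion. If $P_h$ is the
law of $h$, the formulas of Cameron--Martin and Bayes give
\[
u(t)=\frac{\int g'(t)e^{\mathcal L_t(g)}P_h(dg)}{\int e^{\mathcal L_t(g)}P_h(dg)},\qquad
\mathcal L_t(g)=\int_0^tg'\,dZ-\frac12\int_0^t(g')^2\,dx .
\]
Here $|\mathcal L_t(g)|\le\theta$, since $g'$ is a step function with $d$ pieces. As
$\int g'(t)P_h(dg)=0$, we get $|u(t)|\le A(e^\theta-1)e^\theta\le7A\theta$ when $\theta\le1$.
\end{proof}

We now come to the block coupling, for which we need two known inequalities. The first is
Sakhanenko's theorem (\cite{Sa}; see also \cite{Za}). Let $y_1,\dots,y_\ell$ be i.i.d.\ and
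centered, with variance $v^2$, and suppose that for some $\lambda>0$
\begin{equation}\label{sakc}
\lambda\E(|y_1|^3e^{\lambda|y_1|})\le v^2 .
\end{equation}
Then they can be coupled with a standard Brownian motion $W_0$ so that, for an absolute
constant $c>0$,
\begin{equation}\label{sak}
\E\exp\Big\{c\lambda\max_{k\le\ell}\Big|\sum_{i\le k}y_i-vW_0(k)\Big|\Big\}
\le1+\lambda v\sqrt\ell .
\end{equation}
We apply it to truncated variables, a device familiar from the independent case (see e.g.\
\cite{Sh}). The second is Freedman's inequality \cite{Fr}. If a martingale $N$ starts from
$0$, has increments bounded by $c$, and has predictable quadratic variation
$\langle N\rangle$, then
\begin{equation}\label{fr}
\PP\Big(\max_{k\le\ell}|N_k|\ge x,\ \langle N\rangle_\ell\le y\Big)
\le2\min\Big\{\exp\Big(-\frac{x^2}{2(y+cx)}\Big),\ \Big(\frac{ey}{cx}\Big)^{x/c}\Big\}.
\end{equation}

Put $\tau=(1-2\rho)/40$ and $\ell(n)=[n^{1-22\tau}]\,[n^{3\tau}]$. Under \eqref{A}, define
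\[
\Omega_n=\Big\{\max_{k\le n}|\xi_k|\le b_n,\quad
\frac1n\sum_{k\le n}H(|\xi_k|)\le\E H(|X_1|)+1,\quad\sigma_n\ge\sigma/2\Big\}.
\]
By \eqref{LLN}, \eqref{max} and Lemma \ref{var}, almost surely $\Omega_n$ occurs for all large
$n$.

\begin{lemma}\label{block}
Assume \eqref{A}. There are constants $C$ and $n_0$ with the following property. Let
$n\ge n_0$, and condition on any value of $(\xi_1,\dots,\xi_n)$ in $\Omega_n$. Then the next
$\ell=\ell(n)$ steps can be coupled with a standard Brownian motion $B$ on $[0,\ell]$ so that
\begin{equation}\label{blockeq}
\PP\Big(\max_{k\le\ell}|M_{n+k}-M_n-\sigma_nB(k)|>Cb_n\Big)
\le\ell\,\PP(|X_1|>b_n)+n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
All probabilities are conditional on the given past. Constants depend neither on that past nor
on $n$, which is taken large. We write ``w.h.p.''\ for ``outside an event of probability
$O(n^{-3})$''. Put
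\[
b=b_n,\qquad s=[n^{1-22\tau}],\qquad d=[n^{3\tau}],\qquad w=b^2/\log n\ \ge\ \log n ,
\]
and split $\{1,\dots,\ell\}$ into $d$ consecutive \emph{cells} of length $s$. Since
$b=n^{1/2-20\tau+o(1)}$ and $\ell\sim n^{1-19\tau}$,
\begin{equation}\label{small}
\max\Big\{\frac\ell n,\ \frac{s\ell}{nw},\ \frac{wd}s,\ \frac{\ell^{3/2}\log n}{nb},\
\frac{d^3b\log n}{\sqrt\ell}\Big\}=o(n^{-\tau/2}).
\end{equation}

\emph{Step 1: truncation.}
Replace each $X_{n+i}$ by $X_{n+i}I(|X_{n+i}|\le b)$, and call the resulting steps
$z_1,\dots,z_\ell$. Thus $|z_i|\le b$. Let $\HH_i$ be generated by the quadruples
$(X_{n+k},\varepsilon_{n+k},\eta_{n+k},U_{n+k})$ with $1\le k\le i$, and put
\[
\bar M_k=\sum_{i\le k}(z_i-\E(z_i|\HH_{i-1})),\qquad D_k=\sum_{i\le k}(z_i-\E z_i).
\]
Let $m$ and $v^2$ be the mean and variance of $z_1$. The definition of $\Omega_n$ and
\eqref{tails} give
\[
\E H(|z_1|)\le C,\qquad |m|\le C,\qquad |v-\sigma_n|\le Cb^2/n,\qquad \sigma/3\le v\le C .
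\]
Outside an event of probability at most $\ell\,\PP(|X_1|>b)$, no step is changed, and then
$|M_{n+k}-M_n-\bar M_k|\le Cb$ by \eqref{tails}. For any Brownian motion $B$ on $[0,\ell]$, we
have w.h.p.\ $\sup|B|\le\sqrt\ell\log n$, and so $|v-\sigma_n|\sup|B|\le b$. It therefore
suffices to find $B$ with
\begin{equation}\label{goal}
\max_{k\le\ell}|\bar M_k-vB(k)|\le Cb\quad\text{w.h.p.}
\end{equation}

We check \eqref{sakc} for $z_1-m$. Fix $\alpha_0\in(0,1)$ with
$(2+\alpha_0)(\rho+\alpha_0)+2\alpha_0\le1$. For $0<\alpha\le\alpha_0$ let
$\lambda=\alpha(\log n)/b\le\alpha$. If $0\le x\le b$, then $H(x)\le n$, so
$x\le b_{H(x)}\le b\log H(x)/\log n$ and $e^{\lambda x}\le H(x)^{\alpha_0}$. Also
$x\le CH(x)^{\rho+\alpha_0}$. Hence $y=z_1-m$ satisfies
\[
\lambda|y|^3e^{\lambda|y|}\le\lambda^{\alpha_0}|y|^{2+\alpha_0}e^{2\lambda|y|}
\le C\alpha^{\alpha_0}H(|z_1|),
\]
with $C$ independent of $\alpha$. We fix $\alpha$ so small that \eqref{sakc} holds. Then
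$\E e^{\pm\lambda y}\le1+\lambda^2v^2$. By Doob's inequality, for independent copies $y_i$ of
$y$ and a large constant $C$,
\begin{equation}\label{short}
\PP\Big(\max_{k\le w}\Big|\sum_{i\le k}y_i\Big|>Cb\Big)
\le2e^{-\lambda Cb+\lambda^2v^2w}\le n^{-4}.
\end{equation}

\emph{Step 2: separating the dependent steps.}
Let $U_i'=(U_{n+i}-n)^+$ for $i\le\ell$, and
\[
\mathcal I=\{i\le\ell:U_i'>0\},\qquad \mathcal E=\mathcal I\cup\{U_i':i\in\mathcal I\}.
\]
Given $U'=(U_i')$, the quadruples remain independent. For $i\notin\mathcal I$, the step $z_i$
is a function of its own quadruple and has the law of $z_1$. The steps indexed by $\mathcal E$
are functions of the quadruples indexed by $\mathcal E$. Let $\K$ be generated by $U'$ and
$(z_i)_{i\in\mathcal E}$. List the variables $z_i-m$, $i\notin\mathcal E$, in order, and
append independent copies of $z_1-m$ to get $y_1,\dots,y_\ell$. This sequence is i.i.d.\ and
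independent of $\K$. With $\pi(k)=\#\{i\le k:i\notin\mathcal E\}$, we have
\begin{equation}\label{dec}
D_k=\sum_{i\le\pi(k)}y_i+F(k),\qquad
F(k)=\sum_{i\le k}\big\{(z_i-m)I(i\in\mathcal E)-\E((z_i-m)I(i\in\mathcal E))\big\}.
\end{equation}
The process $F$ is centered and $\K$-measurable.

For a cell $\mathcal C$, the size of $\mathcal E\cap\mathcal C$ is at most
$\sum_{i\in\mathcal C}I(U_i'>0)+\sum_{i\le\ell}I(U_i'\in\mathcal C)$. Each of these two sums
has independent terms and mean at most $s\ell/n$. By \eqref{small}, it exceeds $w/2$ with
probability at most $(2es\ell/(nw))^{w/2}\le n^{-4}$. Thus w.h.p.
\begin{equation}\label{count}
\#(\mathcal E\cap\mathcal C)\le w\quad\text{for every cell }\mathcal C .
\end{equation}

\emph{Step 3: the oscillation of $F$.}
As long as $\sum_{k<i}z_k^2\le n$, we have $\E(z_i^2|\HH_{i-1})\le C$. Stop the martingale
$\sum(z_i^2-\E(z_i^2|\HH_{i-1}))$ when the sum of squares first exceeds $n$. Its increments
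are at most $b^2$, and its predictable variation is at most $Cb^2\ell$. By \eqref{fr}, it
stays below $\ell$ w.h.p. Since $(C+1)\ell<n$, no stopping then occurs. So w.h.p.
\begin{equation}\label{squares}
\sum_{i\le\ell}z_i^2\le C\ell\qquad\text{and}\qquad\langle\bar M\rangle_\ell\le C\ell .
\end{equation}
Another use of \eqref{fr} gives $\max_k|\bar M_k|\le\sqrt\ell\log n$ w.h.p. Now
$\E(z_i|\HH_{i-1})-\E z_i=aD_{i-1}/(n+i-1)$, so
$\max_k|D_k-\bar M_k|\le(\ell/n)\max_k|D_k|$. It follows that w.h.p.
\begin{equation}\label{DM}
\max_{k\le\ell}|D_k-\bar M_k|\le2\ell^{3/2}n^{-1}\log n\le b .
\end{equation}

Put $J_i=(z_i-m)I(i\in\mathcal I)$ and $N_k=\sum_{i\le k}(J_i-\E(J_i|\HH_{i-1}))$. Because
$\E(J_i|\HH_{i-1})=\E(z_i|\HH_{i-1})-m$, we can write
\[
F(k)=\sum_{i\le k,\ i\in\mathcal E\setminus\mathcal I}(z_i-m)+N_k+(D_k-\bar M_k).
\]
Given $U'$, the terms of the first sum are independent copies of $y$. By \eqref{short} and
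\eqref{count}, w.h.p.\ this sum oscillates by at most $Cb$ on each cell. The increments of $N$
are bounded by $4b$, and
\[
\E(J_i^2|\HH_{i-1})\le\frac Cn\sum_{k<i}(1+z_k^2).
\]
On the event \eqref{squares}, the predictable variation of $N$ over a cell is therefore at
most $Cs\ell/n\le b^2n^{-\tau/2}$. The second bound in \eqref{fr}, with $c=4b$ and
$x=40b/\tau$, shows that w.h.p.\ $N$ also oscillates by at most $Cb$ on each cell. Together
with \eqref{DM}, this shows that for a suitable $C$ the $\K$-measurable event
\[
\mathcal A=\{|F(js+k)-F(js)|\le Cb\ \text{ for all }0\le j<d,\ 0\le k\le s\}
\]
occurs w.h.p.

On $\mathcal A$, let $h_0$ interpolate $F$ linearly between the multiples of $s$. Off
$\mathcal A$, let $h_0=0$. Since $F$ is centered and $|F|\le4b\ell$, we have
$|\E h_0(t)|\le4b\ell\,\PP(\mathcal A^c)\le b$. So $h=(h_0-\E h_0)/v$ is centered and
$\K$-measurable, always satisfies $|h'|\le Cb/s$, and satisfies
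\begin{equation}\label{h}
\max_{k\le\ell}|F(k)-vh(k)|\le Cb\quad\text{w.h.p.}
\end{equation}

\emph{Step 4: the Brownian motion.}
Construct $W_0$ as in \eqref{sak} from $(y_i)$ and further independent randomness. Then $W_0$
is independent of $\K$, and
\begin{equation}\label{W0}
\max_{k\le\ell}\Big|\sum_{i\le k}y_i-vW_0(k)\Big|\le Cb\quad\text{w.h.p.}
\end{equation}
If \eqref{count} holds, let $\phi$ interpolate $\pi$ linearly between the multiples of $s$.
Then $1-w/s\le\phi'\le1$ and $|\phi(k)-\pi(k)|\le w$. Otherwise let $\phi(t)=t$. Define
\[
W_1(t)=\int_0^t\phi'(x)^{-1/2}\,dW_0(\phi(x)),\qquad0\le t\le\ell .
\]
Given $\K$, this is a standard Brownian motion, so it is independent of $h$. Given $\K$, on
the event \eqref{count}, the variables $W_0(\pi(k))-W_0(\phi(k))$ and $W_0(\phi(k))-W_1(k)$
are centered normal. Their variances are at most $w$ and $\ell(w/s)^2\le w$ respectively.
Hence w.h.p.\ $\max_k|W_0(\pi(k))-W_1(k)|\le C\sqrt{w\log n}=Cb$. With \eqref{dec} and
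\eqref{DM}--\eqref{W0}, this gives
\[
\max_{k\le\ell}|\bar M_k-v(W_1(k)+h(k))|\le Cb\quad\text{w.h.p.}
\]
Apply Lemma \ref{absorb} to $W_1$ and $h$, with $A=Cb/s=Cbd/\ell$. W.h.p.\
$\sup|W_1|\le\sqrt\ell\log n$, and then
\[
\theta d\le Cd^3b(\log n)/\sqrt\ell+Cd^3b^2/\ell=o(1)
\]
by \eqref{small}. So w.h.p.\ $\sup|W_1+h-B|\le Cb\,\theta d\le b$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
\emph{Sufficiency.}
Let $n_1=1$, $\ell_j=\ell(n_j)$, $n_{j+1}=n_j+\ell_j$ and $v_j=\sigma_{n_j}$. For each value of
$(\xi_1,\dots,\xi_{n_j})$, choose a coupling of the next $\ell_j$ steps with a Brownian motion
$B_j$ on $[0,\ell_j]$. Use Lemma \ref{block} when it applies, and the independent coupling
otherwise. The prescribed marginals and \eqref{blockeq} are Borel conditions on the pair
formed by the past and the coupling. By the Jankov--von Neumann selection theorem, the choice
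can be made measurably in the past, outside a null set.

Given the whole walk, sample the $B_j$ independently, each from its conditional law given
$(\xi_1,\dots,\xi_{n_{j+1}})$ under the chosen coupling. Then $B_j$ is a Brownian motion
independent of $(\xi_1,\dots,\xi_{n_j},B_1,\dots,B_{j-1})$. Concatenate an independent
Brownian path on $[0,1]$ with $B_1,B_2,\dots$. The result is a Brownian motion $B$ that
satisfies condition $(i)$ of Theorem \ref{thglue}.

Since $\ell_j/\ell_{j-1}$ is bounded, \eqref{A} gives
$\sum_j\ell_j\PP(|X_1|>b_{n_j})<\infty$. Condition $(ii)$ thus follows from \eqref{blockeq},
the Borel--Cantelli lemma and the eventual occurrence of $\Omega_n$. For $(iii)$, note that
\[
\sum_j\frac{b_{n_j}^2}{\ell_j}\le C\sum_n\frac{b_n^2}{\ell(n)^2}
=C\sum_nn^{-1-2\tau+o(1)}<\infty .
\]
By Lemma \ref{var}, $v_j\to\sigma$ and, for a finite random $K$,
\[
\sum_j\frac{\ell_j(v_j-\sigma)^4}{b_{n_j}^2}
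\le K\sum_n\frac{n^{-4\beta}+n^{4\kappa-4}}{b_n^2}.
\]
This is finite by \eqref{B} and because $4\kappa-4-2\rho<-1$. Finally, $T_n=o(n)$ by Lemma
\ref{rates}. Theorem \ref{thglue} now yields \eqref{main} with the stated properties. When
$a>1/2$, dividing \eqref{main} by $n^a$ identifies $L$.

\emph{Necessity.}
Suppose that \eqref{main} holds. Put $\Gamma(t)=Lt^a/\sigma+G(t)$ and
$e_n=T_n-\sigma\Gamma(n)$. The process
\[
B(t)=\Gamma(t)-\Gamma(1)-a\int_1^t\frac{\Gamma(x)}x\,dx=\int_1^tx^a\,d(x^{-a}G(x)),
\qquad t\ge1,
\]
does not depend on $L$. It is a Brownian motion started at time $1$, since $x^{-a}G(x)$ has
independent centered Gaussian increments with variance $x^{-2a}dx$. As $\Gamma(t)=O(t)$, the
oscillation of $\Gamma$ on $[n,n+1]$ is $O(\sqrt{\log n})$ a.s. Hence, with $\Delta_N$ as in
\eqref{Delta}, almost surely
\begin{equation}\label{nec}
|\xi_n|\le|e_n|+|e_{n-1}|+O(\sqrt{\log n}),\qquad
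\Delta_N\le3\max_{N\le n\le2N}|e_n|+O(\sqrt{\log N}).
\end{equation}
The first bound shows that the i.i.d.\ variables $(1-\varepsilon_n)X_n$ are a.s.\ $O(b_n)$. The
second Borel--Cantelli lemma gives \eqref{A}.

Suppose that \eqref{B} fails, so that $4\beta+2\rho\le1$. Let
$\tilde\xi_n=\xi_nI(|\xi_n|\le b_n)$ and $\tilde Y_n=\tilde\xi_n-\E(\tilde\xi_n|\F_{n-1})$. By
\eqref{max} and \eqref{tails}, almost surely
\[
\tilde Y_n-Y_n=O(b_n/n),\qquad
\E(\tilde Y_{n+1}^2|\F_n)-\sigma_n^2=O(b_n^2/n)=o(n^{-\beta}).
\]
By \eqref{nec}, Theorem \ref{thlower}$(a)$ applies to $\{\tilde Y_n\}$, with the variable
$\Lambda$ of Lemma \ref{var}. It gives $\Lambda=0$ a.s., which contradicts that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlog}]
Now \eqref{nec} gives $\xi_n=o(\log n)$ and $\Delta_N=o(\log N)$ a.s. By the second
Borel--Cantelli lemma, $X_1$ has all exponential moments. The variables $\sinh(\lambda\xi_n)$
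are the steps of a reinforced walk with the same signs $\eta_n$. Apply Lemma \ref{rates} to
this walk, and \eqref{LLN} to $\cosh(\lambda\xi_n)$. We get
\[
\E(e^{\lambda\xi_{n+1}}|\F_n)\to\E\cosh(\lambda X_1)+\frac{1-p}{1-a}\,\E\sinh(\lambda X_1)
=\E e^{\lambda\chi X_1}\quad a.s.
\]
Since $\E(\xi_{n+1}|\F_n)\to\mu$ a.s., Theorem \ref{thlower}$(b)$ shows that
$\E e^{\lambda(\chi X_1-\mu)}=e^{\sigma^2\lambda^2/2}$ for all $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part 2 is Theorem \ref{thmain} with $b_n=\log n$ for $n\ge2$. For the elephant random walk,
$\mu=c_0=0$ and $\beta=4(1-q)$, so part 3 follows from part 2 and Theorem \ref{thlog}. The
necessity in part 1 is Theorem \ref{thmain} with $b_n=n^{1/r}$.

For the sufficiency in part 1, use $\E|X_1|^r<\infty$ to choose $N_1\ge3$ and
$N_{i+1}\ge N_i^2$ with
\[
\sum_{n\ge N_i}\PP\big(|X_1|>n^{1/r}/(i+1)\big)\le2^{-i}.
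\]
Let $\varphi=1$ on $[1,N_1]$ and $\varphi(N_i)=i$, with $\varphi(t)$ linear in $\log t$
between these points. Then $\varphi(t)\to\infty$ and $t\varphi'(t)/\varphi(t)\to0$. So
$b_n=n^{1/r}/\varphi(n)=o(n^{1/r})$ is admissible and satisfies \eqref{A}. It satisfies
\eqref{B} because $4\beta+2/r>1$.
\end{proof}

\end{document}
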